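# Hilbert–Chow resolutions of quotients by classical groups in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=GL_n$, $O_n$ or $Sp_{2n}$ act on a sum $W$ of standard representations and their duals. We prove that the main component of the invariant Hilbert scheme is always a resolution of $W/\!/G$, and identify it with an explicit blow-up. We determine exactly when the whole invariant Hilbert scheme is smooth. For $Sp_{2n}$ it always is, which disproves a conjecture of Terpereau. For $SO_n$ acting on at least $n$ vectors, the main component is singular for every $n\ge 9$.

## Introduction

We work over $\mathbb C$. Let $G$ be a reductive group, $W$ a $G$-module, and $\nu:W\to X=W/\!/G$ the quotient. The invariant Hilbert scheme $H$ of Alexeev and Brion [AB, B1] parametrizes the $G$-stable subschemes $Z\subset W$ whose coordinate ring has the same multiplicities as that of a general fibre of $\nu$. The Hilbert–Chow morphism $\gamma:H\to X$ is projective, and is an isomorphism over the flat locus of $\nu$. The closure of the preimage of that locus is the main component $H^{\rm main}$.

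Terpereau [T0, T1] asked: *when is $\gamma$, or its restriction to $H^{\rm main}$, a resolution of singularities?* He settled the case of $SL_n$ acting on vectors, and studied the following three families. In each, $\nu(w)$ is a bilinear form, and $X$ is the variety of forms in $\Phi$ of rank at most $\dim V$.

| | $G$ | $W$ | $\Phi$ | $N$ | $s$ |
|---|---|---|---|---|---|
| (GL) | $GL(V)$, $\dim V=n$ | $\mathrm{Hom}(E,V)\oplus \mathrm{Hom}(F,V^*)$ | $E^*\otimes F^*$ | $\min(n,p)$ | $p+q-n-1$ |
| (O) | $O(V)$, $\dim V=n$ | $\mathrm{Hom}(E,V)$ | $S^2E^*$ | $\min(n,m)$ | $2m-n-1$ |
| (Sp) | $Sp(V)$, $\dim V=2n$ | $\mathrm{Hom}(E,V)$ | $\Lambda^2E^*$ | $\min(n,\lfloor m/2\rfloor)$ | $m-n-1$ |

Here $p=\dim E\le q=\dim F$ in (GL), and $m=\dim E$ otherwise.

**Known results.** If $s\le0$, then $\nu$ is flat and $H=X=\Phi$. Terpereau [T0, T1] described $H$ and proved it smooth for $n\le2$, except in (GL) with $n=2$, $p=1$. He also described $H^{\rm main}$ in (GL) for $p=1$. He showed that $H$ is singular for $GL_3$ and $O_3$ with $N=3$.

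Using computer algebra, Lehn and Terpereau [LT] proved that $H$ is reducible in these two cases and for $SO_3$ acting on three vectors. They proved that $H^{\rm main}$ is smooth in the $GL_3$ and $SO_3$ cases.

Terpereau conjectured [T1, Introduction] that $H$ is smooth only when $\nu$ is flat or in his cases with $n\le2$. In particular, he expected singularities from $Sp_6$ onwards [T0, Question 3].

**New results.** Let $\mathfrak a_j\subset\mathbb C[X]$ be the ideal of $j\times j$ minors, or of $2j\times2j$ Pfaffians in (Sp). Let $X_r$ be the blow-up of $X$ along $\mathfrak a_1\cdots\mathfrak a_r$. These blow-ups are affine versions of the successive steps in the construction of complete collineations, complete quadrics and complete skew forms [Th].

**Theorem A.** *In all three families, $H^{\rm main}\cong X_r$ over $X$, where $r=\max(0,\min(N,s))$. This variety is smooth. Thus $H^{\rm main}\to X$ is always a resolution of singularities.*

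**Theorem B.**

1. *In (Sp), $H=H^{\rm main}$ as schemes, for all $n$ and $m$.*
2. *In (GL) and (O), $H=H^{\rm main}$ if $s\le1$ or $N\le2$. Otherwise $H$ is reducible and singular.*
3. *In (GL) and (Sp), $H$ is connected. It has a unique fixed point under a Borel subgroup of $GL(E)\times GL(F)$, respectively $GL(E)$.*

Theorems A and B answer both forms of the question in all the cases posed in [T1]. Part 3 proves the uniqueness predicted in [T0, Conjecture 2]. The special orthogonal group behaves differently.

**Theorem C.** *Let $G=SO_n$ act on $m$ vectors. If $m<n$, then $H^{\rm main}$ is the same as for $O_n$. If $m\ge n\ge9$, then $H^{\rm main}$ is singular.*

Singular main components were already known for finite abelian groups [CMT]. We do not determine the smallest $n$ for which $SO_n$ gives one.

There is also a consequence for symplectic reductions. Let $\mu$ be the moment map of $(V\oplus V^*)^{d}$, and give $\mu^{-1}(0)$ its reduced structure. For $GL_n$ and $Sp_{2n}$, assume as in [T0, T2] that $d$ is even or $d\ge2n$. Terpereau [T0, §§2.2, 3.4, 3.5] showed that each main component of the invariant Hilbert scheme of $\mu^{-1}(0)$ is a homogeneous bundle over a flag variety, with fibre one of our varieties $H^{\rm main}$. Theorem A therefore answers [T0, Question 6] for these groups.

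**Corollary D.** *For $G=GL_n$, $O_n$, $Sp_{2n}$ and $d$ as above, each main component resolves the corresponding component of $\mu^{-1}(0)/\!/G$.*

**Method.** Each module of covariants is generated in a single degree. This makes $H^{\rm main}$ a line bundle over a projective variety, which is determined by what happens over $X\setminus0$. There a slice lowers the rank, and we use induction. To treat the whole scheme $H$, we convert its points into subschemes of Grassmannians and apply Brion's theorem on multiplicity-free subvarieties [B2].

The use of maps to Grassmannians and of Borel-fixed points comes from Becker [Be] and Terpereau. Luna slices were applied to invariant Hilbert schemes by Matsuzawa [M].

## 1. Preliminaries

Let $G'=GL(E)\times GL(F)$ in (GL), and $G'=GL(E)$ otherwise. Fix bases $(e_i)$ and $(f_j)$, with flags $E_i=\langle e_1,\dots,e_i\rangle$ and $F_j=\langle f_1,\dots,f_j\rangle$. Let $B\subset G'$ be the stabilizer of these flags. The unique $B$-stable line in $\Phi$ is spanned by
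$$\beta_0=e_p^*\otimes f_q^*,\qquad (e_m^*)^2,\qquad e_{m-1}^*\wedge e_m^*$$
in the three cases.

Every nonempty closed $G'$-stable subset of $H$ or $X_r$ meets the projective fibre over $0$. It therefore contains a $B$-fixed point.

### 1.1. Covariants

Fix a complete flag $V_\bullet$ in $V$, self-orthogonal in (O) and (Sp). For $x\in\mathrm{Hom}(E,V)$, let $\pi_j(x)\in\Lambda^jE^*$ be the vector of maximal minors of $E\to V/V_{\dim V-j}$.

Let $\lambda$ be a partition with column lengths $\lambda'_1,\lambda'_2,\dots$. The products of one coordinate of each $\pi_{\lambda'_i}$ span a copy of $S^\lambda E$ in $\mathbb C[W]$. In (GL), the dual flag gives $S^\mu F$ in the same way. A *label* $\tau$ is:

- in (GL), a pair $(\lambda,\mu)$ with $\ell(\lambda)\le p$, $\ell(\mu)\le q$ and $\ell(\lambda)+\ell(\mu)\le n$;
- in (O), a partition $\lambda$ with $\ell(\lambda)\le m$ and $\lambda'_1+\lambda'_2\le n$;
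- in (Sp), a partition $\lambda$ with $\ell(\lambda)\le\min(m,n)$.

Let $P_\tau\subset\mathbb C[W]$ be the corresponding copy of $S^\lambda E\otimes S^\mu F$ or $S^\lambda E$. It consists of homogeneous polynomials of one degree. By Borel–Weil, it is also the space of sections of a globally generated line bundle on the full flag variety $\mathrm{Fl}$ of $G'$.

We use the classical description of harmonic polynomials ([KV]; [GW, §5.6]). The space $P_\tau$ generates a $G$-module $P_\tau\otimes M_\tau$, where the $M_\tau$ are irreducible and pairwise non-isomorphic, and
$$R:=\mathbb C[W]/(\mathbb C[W]^G_+)=\bigoplus_\tau P_\tau\otimes M_\tau. \tag{1}$$

Let $h(\tau)$ be the multiplicity of $M_\tau$ in the coordinate ring of a general fibre. By (1), a family $Z$ in $H$ is determined by $\gamma(Z)$ and by the subbundles $I_\tau(Z)\subset P_\tau$ of elements vanishing on $Z$. These have corank $h(\tau)$. By noetherianity, finitely many $\tau$ suffice. A proper monomorphism is a closed immersion, so
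$$(\gamma,\delta):H\hookrightarrow X\times\mathbb G, \tag{2}$$
where $\mathbb G$ is a product of Grassmannians.

The points of $\gamma^{-1}(0)$ are the collections of subspaces $I_\tau$ of codimension $h(\tau)$ for which $\bigoplus I_\tau\otimes M_\tau$ is an ideal of $R$. By equivariance, multiplication by linear forms in $R$ adds one box to the label. Each of its components is a Pieri map for $G'$ tensored with a $G$-map.

### 1.2. Two reductions

Terpereau's *reduction principle* [T1] concerns the case $p\ge n$, respectively $m\ge\dim V$. It states that $H$ is then a $G'$-homogeneous bundle over the Grassmannian(s) of quotients of $E$ (and $F$) of dimension $\dim V$. The fibre is the scheme $H$ for $p=q=n$, respectively $m=\dim V$.

It therefore suffices to prove Theorem B in the *basic range* $p\le n$, respectively $m\le\dim V$. In this range $X=\Phi$.

For $N\ge1$, denote by $\flat$ the data obtained by replacing:

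- $(n,p,q)$ with $(n-1,p-1,q-1)$ in (GL);
- $(n,m)$ with $(n-1,m-1)$ in (O);
- $(n,m)$ with $(n-1,m-2)$ in (Sp).

Both $N$ and $s$ drop by one.

**Lemma 1.** *There are a smooth variety $\Gamma$ and an étale map $\Gamma\times X^\flat\to X$ whose $G'$-translates cover $X\setminus0$. It pulls $H$ back to $\Gamma\times H^\flat$, and $\mathfrak a_j$ back to $\mathfrak a^\flat_{j-1}$.*

*Proof.* Embed $X^\flat$ in $X$ by $\beta\mapsto\beta\oplus\beta_0$. By Witt's theorem, $\nu^{-1}(X^\flat)=G\times^{G^\flat}W^\flat$ as a scheme. Flat families of $G$-stable subschemes of it correspond to flat families of $G^\flat$-stable subschemes of $W^\flat$.

The multiplicities on the two sides are related by Frobenius reciprocity. They determine each other, because restriction from $G$ to $G^\flat$ is surjective on representation rings. Indeed, both rings are generated by exterior powers of the standard representation and its dual. Thus $\gamma^{-1}(X^\flat)=H^\flat$.

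Let $\Gamma\subset G'$ be generated by the homotheties of $E$ and by the operations adding multiples of the basis vectors occurring in $\beta_0$ to the other basis vectors. By Gram–Schmidt, $\Gamma\times X^\flat\to X$ is étale onto the open set where the coefficient of $\beta_0$ is nonzero. Equivariance gives the assertions. ∎

## 2. The Borel-fixed point for $GL_n$ and $Sp_{2n}$

In this section we are in the basic range of (GL) or (Sp), with $s\ge1$. We use certain linear projections $W\to W_+$, which we call *windows*. Throughout, $K$ and $L$ denote tautological subbundles or their fibres.

In (Sp) there is one window. Put $k=m-n=s+1$, so that $2\le k\le m/2$, and set
$$W_+=\mathrm{Hom}(E,V/V_n),\quad G_+=GL(V/V_n),\quad \mathrm{Gr}=\mathrm{Gr}(k,E),\quad \mathcal E=\Lambda^2K^*.$$
All labels belong to this window.

In (GL) there is one window for each pair $(k,l)$ with $k+l=s+1$, $0\le k\le p$ and $l\ge0$. Put $a=p-k$ and $b=q-l$, so that $a+b=n$ and $b\ge k$. Set
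$$W_+=\mathrm{Hom}(E,V/V_b)\oplus\mathrm{Hom}(F,V_b^*),\qquad G_+=GL(V/V_b)\times GL(V_b),$$
$$\mathrm{Gr}=\mathrm{Gr}(k,E)\times\mathrm{Gr}(l,F),\qquad \mathcal E=K^*\otimes L^*.$$
A label belongs to this window if $\ell(\lambda)\le a$ and $\ell(\mu)\le b$. Every label belongs to some window.

By Cauchy's formula, the highest weight spaces of $G_+$ in $\mathbb C[W_+]$ are the $P_\tau$ with $\tau$ in the window. Taking kernels makes the open set $W_+^\circ$ of surjective maps a principal $G_+$-bundle over $\mathrm{Gr}$.

For $Z\in H$, let $Z_+\subset W_+$ be its scheme-theoretic image. The ideal of $Z_+$ is $G_+$-stable, with highest weight spaces $I_\tau(Z)$. The scheme $Z_+\cap W_+^\circ$ descends to a subscheme $Y(Z)\subset\mathrm{Gr}$.

Each form in $\Phi$ gives a section of $\mathcal E$, and these sections generate $\mathcal E$. The top Chern class of $\mathcal E$ is
$$s_{(k-1,\dots,1)}(K^*)\ \text{ in (Sp)},\qquad \sum_{\alpha\subset(l^k)}s_\alpha(K^*)\,s_{\tilde\alpha}(L^*)\ \text{ in (GL)}, \tag{3}$$
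where $s_\alpha$ is a Schur polynomial and $\tilde\alpha$ is the transposed complement of $\alpha$. This is a sum of distinct Schubert classes. Let $Y_0$ be the reduced union of the corresponding $B$-stable Schubert varieties.

We need the following theorem of Brion [B2, Theorem 1 and §4]. Its assertions about unions of Schubert varieties are due to Ramanathan.

> Let $Y$ be an integral subvariety of a flag variety whose class is a sum of distinct Schubert classes. Then $Y$ degenerates flatly to the reduced union $Y_0$ of those Schubert varieties. For every globally generated line bundle, restriction of sections to $Y$ and to $Y_0$ is surjective, and higher cohomology vanishes on both.

Comparing Euler characteristics shows that the sections vanishing on $Y$ and those vanishing on $Y_0$ form spaces of the same dimension.

**Proposition 2.**

(a) *$H$ has a unique $B$-fixed point $Z_0$. In every window, $(Z_0)_+$ is the reduced closure of the preimage of $Y_0$.*

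(b) *If $\mathcal V$ is the direct image on $\mathrm{Gr}$ of a globally generated line bundle on $\mathrm{Fl}$, then $H^0(\mathrm{Gr},\mathcal V)\to H^0(Y_0,\mathcal V)$ is surjective.*

(c) *In (GL), suppose $l\ge1$ and either $k=1$ or $1\le k<p$. Then, and always in (Sp), the forms vanishing on $Y_0$ are the multiples of $\beta_0$. Hence $H^0(Y_0,\mathcal E)=\Phi/\mathbb C\beta_0$.*

*Proof.* The $G_+$-character of $\mathbb C[Z_+]$ does not depend on $Z$. It determines the alternating sum of the terms of a finite equivariant graded free resolution over $\mathbb C[W_+]$. Descending the resolution to $\mathrm{Gr}$ shows that the K-theory class of $\mathcal O_{Y(Z)}$ does not depend on $Z$. So neither does the dimension or the fundamental class of $Y(Z)$.

Let $\beta\in\Phi$ be general. The fibre $Z=\nu^{-1}(\beta)$ is integral, since $G$ is connected and so $\mathbb C(X)$ is algebraically closed in $\mathbb C(W)$. Lifting a point of $W_+^\circ$ to $Z$ is a linear problem. It is solvable exactly when $\beta$ vanishes on $K\times L$, respectively on $K$. Such points exist, because $l\le q-k$, respectively $k\le m/2$.

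Thus $Y(Z)$ is the zero locus $Y_\beta$ of a general section of $\mathcal E$. It is integral, has class (3), and its preimage is dense in $Z_+$. Apply Brion's theorem to the preimages of $Y_\beta$ and $Y_0$ in $\mathrm{Fl}$. This proves (b). It also shows that the subspace $I^0_\tau\subset P_\tau$ of sections vanishing over $Y_0$ has codimension $h(\tau)$.

Now let $Z$ be $B$-fixed. Then $\gamma(Z)=0$, and $Y(Z)$ is $B$-stable with class (3), so it contains $Y_0$. Therefore $I_\tau(Z)\subset I_\tau^0$, and equality holds by dimension. This proves (a).

For (c), any two vectors $v,w$ with $\beta(v,w)=0$ lie in the subspaces given by a point of $Y_\beta$. In (Sp), extend their span to an isotropic $k$-plane. In (GL), choose $K\ni v$ inside $w^\perp$, and then $L\ni w$ inside $K^\perp$. So a form vanishing on $Y_\beta$ vanishes on the hypersurface $\beta(v,w)=0$, and is a multiple of $\beta$.

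The bundle $\mathcal E$ is a direct image as in (b). Hence the forms vanishing on $Y_0$ also form a line. This line is $B$-stable, so it is $\mathbb C\beta_0$. ∎

Every irreducible component of $H$ contains a $B$-fixed point. So (a) proves **Theorem B(3)**, and shows that $Z_0\in H^{\rm main}$.

## 3. The main component

### 3.1. Recovering a line of forms

Assume that we are in the basic range, with $s\ge1$. For $w=(x,y)$ or $w=x$ in $W$, define a tensor $\pi(w)$ as follows.

- In (GL), choose a window with $k,l\ge1$ and put $\pi=\pi_a(x)\otimes\pi_b(y)$.
- In (O), put $a=m-1$, $b=n-m+1\le a$ and $\pi=\pi_a(x)\otimes\pi_b(x)$.
- In (Sp), put $\pi=\pi_n(x)$.

The coordinates of $\pi$ span one of the spaces $P_\tau$. For $\beta\in\Phi$, consider the exterior product $\beta\wedge\pi$, with values in $\Lambda^{a+1}\otimes\Lambda^{b+1}$ or in $\Lambda^{n+2}$. Suppose $\pi(w)\neq0$, and let $K,L$ be the kernels of its factors, with $L=K$ in (Sp). Then $\beta\wedge\pi(w)=0$ means that $\beta(K,L)=0$. Consequently
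$$\nu(w)\wedge\pi(w)=0\quad\text{for all }w\in W. \tag{4}$$

For $Z\in H$, define
$$\Phi_Z=\{\beta\in\Phi:\ \text{all coordinates of }\beta\wedge\pi\text{ lie in }I_\tau(Z)\}.$$
These spaces are the fibrewise kernels of a map of vector bundles on $H$. By (4), $\gamma(Z)\in\Phi_Z$. By semicontinuity,
$$\Phi_Z\ne0\quad\text{for all }Z\in H^{\rm main}. \tag{5}$$

### 3.2. Proof of Theorem A

We use induction on $r$. If $r=0$, then $X$ is a point or $\nu$ is flat, and $H=X$ is smooth.

Let $r\ge1$. By Lemma 1 and induction, the birational map $X_r\dashrightarrow H^{\rm main}$ is an isomorphism of smooth varieties over $X\setminus0$.

**Step 1: $X_r$ is smooth and maps to $H^{\rm main}$.** Using (2), let $\widetilde H\subset X\times\mathbb P(X)\times\mathbb G$ be the closure of the points
$$\big(\beta,\ [\beta],\ \delta(\nu^{-1}(\beta))\big),\qquad \beta\text{ of maximal rank}.$$
Each $P_\tau$ is homogeneous, so the third coordinate depends only on $[\beta]$. Therefore $\widetilde H$ is the total space of the pullback of $\mathcal O(-1)$ to a projective variety over $\mathbb P(X)$. The same holds for $X_r$, because $\mathfrak a_1$ is the ideal of the origin and each $\mathfrak a_j$ is generated in one degree.

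The complements of the two zero sections are the restrictions of $H^{\rm main}$ and $X_r$ to $X\setminus0$. They are smooth and $\mathbb G_m$-equivariantly isomorphic. Dividing by $\mathbb G_m$, the two bases are smooth and isomorphic over $\mathbb P(X)$. Hence $\widetilde H\cong X_r$ is smooth, and we obtain a proper birational morphism $f:X_r\to H^{\rm main}$.

**Step 2: $f$ is an isomorphism.** We must show that the rational map $[\gamma]:H^{\rm main}\dashrightarrow\mathbb P(X)$ is a morphism.

We may assume that we are in the basic range. Indeed, outside it the fibre in the reduction principle has $s=n-1$, which is at least $1$ if $n\ge2$. If $n=1$, then $[\gamma]$ factors through the projection to the Grassmannian(s).

It suffices to prove that $\dim\Phi_Z=1$ on $H^{\rm main}$, for then $Z\mapsto\Phi_Z$ extends $[\gamma]$. By (5) and semicontinuity, we need only check that $\dim\Phi_{f(z)}\le1$ when $z\in X_r$ is $B$-fixed. In (Sp), and in (GL) with $k=1$, this is Proposition 2.

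Consider (O). The generators of each $\mathfrak a_j$ span an irreducible $G'$-module, so $z$ is unique. It is the limit as $t\to0$ of
$$\beta_t=\sum_i t^{m+1-i}(e_i^*)^2.$$
Identify $\Lambda^{m-1}E^*$ with $E$, so that $\beta\wedge(v\otimes\eta)=\pm\beta(v,\cdot)\wedge\eta$. Let $A_t\subset E\otimes\Lambda^bE^*$ be the span of the $\pi(x)$ with $x\in\nu^{-1}(\beta_t)$. Then $\Phi_{f(z)}$ is the annihilator of $A_0=\lim A_t$.

Choose $i<j$, and a set $J$ of $n-m$ other indices. This is possible because $n-m\le m-2$. Put $v=e_i+ce_j$, where $c^2=-t^{j-i}$.

Write $V=(E,\beta_t)\perp V''$, and choose an anti-isometry $\theta:\langle e_u:u\in J\rangle\to V''$. The space
$$\Lambda=\langle v,\ e_u+\theta e_u\ (u\in J)\rangle$$
is isotropic of dimension $b$. We have $\Lambda\cap E=\mathbb Cv$, and $\Lambda^\perp\cap E$ is cut out by $e_j^*-ce_i^*$ and the $e_u^*$ with $u\in J$. Moving $\Lambda$ to $V_b$ by an element of $G$ gives
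$$(e_i+ce_j)\otimes(e_j^*-ce_i^*)\wedge e_J^*\in A_t .$$
Take the sum and the difference for the two values of $c$, and let $t\to0$. We find that $A_0$ contains
$$e_i\otimes e_j^*\wedge e_J^*\qquad\text{and}\qquad(e_j\otimes e_j^*-e_i\otimes e_i^*)\wedge e_J^*.$$
If a symmetric form $\beta$ annihilates both, the coefficients of $e_i^*\wedge e_j^*\wedge e_J^*$ give $\beta_{ii}=0$ and $2\beta_{ij}=0$. This holds for all $i<j$, so $\beta\in\mathbb C\beta_0$. ∎

## 4. The whole scheme for $Sp_{2n}$ and $GL_n$

We keep the assumptions of Section 2. For $Y\subset\mathrm{Gr}$, put $T(Y)=\mathrm{Hom}(\mathcal I_Y,\mathcal O_Y)$. If a section $\xi$ of a bundle $\mathcal V$ vanishes on $Y$, then each $\varphi\in T(Y)$ gives a section $\varphi(\xi)\in H^0(Y,\mathcal V)$.

Let $I$ be the ideal of $Z_0$. By [B1, Proposition 3.5],
$$T_{Z_0}H=\mathrm{Hom}^G_{\mathbb C[W]}(I,\mathbb C[Z_0]).$$
A tangent vector $\varphi$ determines two kinds of data.

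First, it sends the quadratic invariants to constants, and so defines an element $\varphi_0\in\Phi$. Applying $\varphi$ to (4) gives $\varphi_0\in\Phi_{Z_0}=\mathbb C\beta_0$, where we take $k=1$ in (GL).

Second, it preserves highest weight vectors. In each window it therefore maps the ideal of $(Z_0)_+$ into $\mathbb C[(Z_0)_+]$. This restriction descends to an element of $T(Y_0)$. That element determines the restriction, by Proposition 2(a).

The quadratic invariants and the $G$-translates of the $I_\tau$ generate $I$. So these data determine $\varphi$:
$$T_{Z_0}H\hookrightarrow\mathbb C\beta_0\oplus\bigoplus_{\rm windows}T(Y_0). \tag{6}$$

To prove $H=H^{\rm main}$, it suffices to show that $\dim T_{Z_0}H\le\dim\Phi$. The singular locus of $H$ then has no $B$-fixed point, so $H$ is smooth, and we know that it is connected.

### 4.1. Proof of Theorem B(1)

By (3), $Y_0$ is the Schubert variety
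$$\Omega=\{K\in\mathrm{Gr}(k,E):\ \dim(K\cap E_{m-2k+2i})\ge i\ \text{ for }1\le i\le k\}.$$
By (6), the next lemma proves the theorem.

**Lemma 3.** *For $2\le k\le m/2$, we have $\dim T(\Omega)\le\binom m2-1$.*

*Proof.* Consider the linear map
$$T(\Omega)\to H^0(\Omega,\Lambda^2K^*)=\Phi/\mathbb C\beta_0,\qquad\varphi\mapsto\varphi(\beta_0). \tag{7}$$
If $k=2$, then $\Omega$ is the zero scheme of $\beta_0$. So (7) is injective and we are done.

Let $k\ge3$ and put $E'=E_{m-2}$. Let $D$ be the open part of the zero scheme of $\beta_0$ on which $K\to E/E'$ is nonzero. On $D$ this map has rank one, and $D$ is smooth. The map
$$\sigma:D\to\mathrm{Gr}(k-1,E'),\qquad K\mapsto K'=K\cap E',$$
is a locally trivial fibration with fibre $\mathbb P(E/K')\setminus\mathbb P(E'/K')$. The removed subspace has codimension two, so all regular functions on the fibre are constant.

Moreover, $\Omega\cap D=\sigma^{-1}(\Omega')$ is dense in $\Omega$, where $\Omega'$ is the analogous Schubert variety for $(m-2,k-1)$.

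*The kernel of (7).* An element of the kernel kills the ideal of $D$. Its restriction to $D$ thus lies in
$$\mathrm{Hom}(\sigma^*\mathcal I_{\Omega'},\sigma^*\mathcal O_{\Omega'})=\mathrm{Hom}(\mathcal I_{\Omega'},\sigma_*\sigma^*\mathcal O_{\Omega'})=T(\Omega').$$
The restriction determines the element, since $\Omega$ is integral. By induction, the kernel has dimension at most $\binom{m-2}2-1$.

*The image of (7).* Let $\beta_1\in\Phi$ represent $\varphi(\beta_0)$. Near a point of $\Omega\cap D$, extend $K'$ to a subbundle of $K$ on $\mathrm{Gr}$. The restrictions of $e_{m-1}^*$ and $e_m^*$ to this subbundle have coefficients in $\mathcal I_\Omega$. So the restriction of $\beta_0$ has coefficients in $\mathcal I_\Omega^2$, and $\varphi$ kills it.

Hence $\beta_1|_{E'}$ vanishes on $\Omega'$. By Proposition 2(c), it lies in a fixed line of $\Lambda^2E'^*$. The image of (7) therefore has dimension at most $\binom m2-\binom{m-2}2$. Adding the two bounds proves the lemma. ∎

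### 4.2. The smooth cases of (GL)

In the basic range $N=p$. A window with $k=0$ or $l=0$ has $Y_0=\mathrm{Gr}$, and contributes nothing to (6).

**Suppose $s=1$ or $p=1$.** Only the window $(1,s)$ contributes, and its $Y_0$ is the zero scheme of $\beta_0$. So $T(Y_0)$ embeds in $\Phi/\mathbb C\beta_0$, and we are done.

**Suppose $p=2$ and $s\ge2$.** In the window $(2,s-1)$ we have $Y_0=\{L\subset F_{q-2}\}$. Hence $(Z_0)_+$ is the variety of maps $F\to V^*$ of rank at most $n-2$ on $F_{q-2}$. Its ideal is generated by minors of size $n-1$. Their label $(\emptyset,(1^{n-1}))$ also belongs to the window $(1,s)$. So we may omit the window $(2,s-1)$ from (6).

It remains to show that $\dim T(Y_0)\le2q-1$ in the window $(1,s)$. By (3),
$$Y_0=(\mathbb P(E)\times D_0)\cup(\{E_1\}\times D_1),$$
where
$$D_0=\{L\subset F_{q-1}\}\ \subset\ D_1=\{\dim (L\cap F_{q-2})\ge s-1\}.$$
The ideal of $D_1$ is generated by the section $\omega=f_{q-1}^*\wedge f_q^*$ of $\Lambda^2L^*$. Thus $\mathcal I_{Y_0}=e_2^*\,\mathcal I_{D_0}+\mathcal I_{D_1}$ is generated by $\beta_0$ and $\omega$.

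Let $\varphi\in T(Y_0)$, and represent $\varphi(\beta_0)$ by $e_1^*\otimes\xi+e_2^*\otimes\xi'$. The relation $f_q^*\wedge\beta_0=0$ shows that $f_q^*\wedge\xi$ vanishes on $D_1$. This forces $\xi\in\langle f_{q-1}^*,f_q^*\rangle$. So $\varphi(\beta_0)$ lies in a subspace of $\Phi/\mathbb C\beta_0$ of dimension $q+1$.

Suppose now that $\varphi(\beta_0)=0$. By Proposition 2(b), $\varphi(\omega)$ is represented by some $\omega_1\in\Lambda^2F^*$. The relation $e_2^*\,\omega=f_{q-1}^*\wedge\beta_0$ shows that $\omega_1$ vanishes on $D_0$. So $\omega_1\in f_q^*\wedge F^*$, which has dimension $q-2$ modulo $\omega$. The total is $2q-1$, as required. ∎

### 4.3. The reducible cases of (GL)

Let $p\ge3$ and $s\ge2$. Let $g\in GL(E)$ exchange $e_{p-1}$ and $e_p$. We construct a point of $H$ which agrees with $gZ_0$ in the window $(1,s)$, and with $Z_0$ in all other windows.

We first check that $gI_\tau(Z_0)=I_\tau(Z_0)$ when $\tau=(\lambda,\mu)$ belongs both to $(1,s)$ and to another window. If the other window has $k=0$, then $I_\tau=0$.

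Otherwise $\ell(\lambda)\le p-2$. The sections in $P_\tau$ then do not depend on the line $K_1$ of a flag $K_1\subset K_2\subset\cdots$ in $E$. In the window $(1,s)$, each component of $Y_0$ has the form $\mathbb P(E_i)\times\Omega$, with $\Omega$ a Schubert variety. A section in $P_\tau$ vanishes over this component exactly when it vanishes on all flags with $K_2\cap E_i\ne0$ and $L\in\Omega$. This condition is $g$-invariant: $g$ preserves $E_i$ for $i\ne p-1$, and for $i=p-1$ there is no restriction on $K_2$.

The subspaces $I_\tau$ are therefore well defined. They form an ideal of $R$. Indeed, a window containing a label also contains the labels obtained by removing a box, so each ideal condition can be checked inside one window. Call the resulting point $Z'$.

By (4) and properness of $\mathbb P(\Phi)$, the spaces $\Phi_Z$ for the windows $(1,s)$ and $(2,s-1)$ have a common nonzero element at every $Z\in H^{\rm main}$. At $Z'$ they are $\mathbb C\,g\beta_0$ and $\mathbb C\beta_0$, by Proposition 2(c). Hence $Z'\notin H^{\rm main}$. So $H$ is reducible. Being connected, it is singular. ∎

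## 5. The whole scheme for $O_n$

We work in the basic range $m\le n$. Here $N=m$ and $s\le m-1$, so $N\le2$ implies $s\le1$. We must prove smoothness for $s=1$, and reducibility and singularity for $s\ge2$. By Lemma 1, the second assertion reduces to $s=2$.

We use the branching rule for orthogonal groups [P]. The restriction of $M_\lambda$ from $O_j$ to $O_{j-1}$ is the sum of the $M_\mu$ such that $\lambda/\mu$ is a horizontal strip and $\mu'_1+\mu'_2\le j-1$.

A general fibre of $\nu$ is $O_n/O_{n-m}$. Call a semistandard tableau with entries in $\{1,\dots,m\}$ *bad* if, for some $i$, its first two columns contain more than $n-m+i$ entries at most $i$. Iterating the branching rule gives
$$\dim I_\lambda(Z)=\#\{\text{bad tableaux of shape }\lambda\}. \tag{8}$$
We set $S^\alpha E=0$ when $\alpha$ is not a partition.

### 5.1. The case $s=1$

Here $n=2m-2$. A tableau whose shape is a label is bad exactly when its first two columns are both $1,\dots,m-1$. Put $\lambda_0=(2^{m-1})$. By (8), $\dim I_\lambda=\dim S^{\lambda-\lambda_0}E$.

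In any family, $I_{\lambda_0}$ is locally generated by a single polynomial $u$, nonzero on every fibre. Then $u\cdot P_{\lambda-\lambda_0}$ is a subbundle of $I_\lambda$ of the same rank, so it equals $I_\lambda$. Hence $(\gamma,I_{\lambda_0})$ is a closed immersion of $H$.

The map $\beta\mapsto\beta\wedge\pi$ identifies $\Phi$ with $P_{\lambda_0}$. By (4), the closed immersion factors through
$$\{(\beta,\ell)\in\Phi\times\mathbb P(\Phi):\beta\in\ell\}=X_1.$$
It is dominant, so $H=X_1$. ∎

### 5.2. The case $s=2$

Here $n=2m-3$ and $m\ge3$. Put $\varpi=(1^{m-2})$. Formula (8) gives
$$\dim I_\lambda=\begin{cases}\dim S^{\lambda-2\varpi}E&\text{if }\ell(\lambda)\le m-2,\\ \dim S^{\lambda-\varpi}E&\text{if }\ell(\lambda)=m-1,\\ 0&\text{if }\ell(\lambda)=m.\end{cases} \tag{9}$$

Only the middle case needs comment. A bad tableau then has first column $1,\dots,m-2,y$. Its second column has length $m-2$ and ends in an entry $z$, where $(z,y)$ is $(m-2,m-1)$, $(m-2,m)$ or $(m-1,m-1)$. Delete the first column, and append to the second the entry $m-1$, $m$ or $m$ respectively. This is a bijection onto the semistandard tableaux of shape $\lambda-\varpi$.

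**A family of subspaces.** On $\mathrm{Gr}(2,E)$, put $Q=E/K$. By Borel–Weil:

- $P_\lambda=H^0(S^\lambda Q)$ if $\ell(\lambda)\le m-2$;
- $P_\lambda=H^0(K^*\otimes S^{\bar\lambda}Q)$ if $\ell(\lambda)=m-1$, where $\bar\lambda$ is $\lambda$ without its first column.

Let $\beta$ be a bilinear form on $E$, *not necessarily symmetric*, for which $\beta_K:K\to K^*$ is generically invertible. In the three cases of (9), define
$$I^\beta_\lambda=\det\beta_K\cdot H^0(S^\lambda Q(-2)),\qquad I_\lambda^\beta=H^0(\mathrm{im}\,\beta_K\otimes S^{\bar\lambda}Q),\qquad I_\lambda^\beta=0.$$
Since $\mathrm{im}\,\beta_K\cong K\cong K^*(-1)$, these spaces have the dimensions (9). They vary algebraically with $\beta$.

**Symmetric forms give points of $H^{\rm main}$.** Let $\beta$ be symmetric and nondegenerate, and let $x\in\nu^{-1}(\beta)$ be general. Put $K_1=x^{-1}(V_{m-2})$ and $K=x^{-1}(V_{m-1})$. These have dimensions $1$ and $2$, and $\beta(K,K_1)=0$. So every element of $I_\lambda^\beta$ vanishes at $x$. By dimension, $I_\lambda^\beta=I_\lambda(\nu^{-1}(\beta))$.

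Let homotheties contract this fibre into $\gamma^{-1}(0)$, and then specialize $\beta$. This shows that $(I_\lambda^\beta)$ is a point of $H^{\rm main}\cap\gamma^{-1}(0)$ for every symmetric $\beta$ of rank at least two.

**Non-symmetric forms give points of $H$.** Let $\beta$ be any nondegenerate bilinear form on the plane $\bar E=E/E_{m-2}$. Let $\rho:K\to\bar E$ be the projection and put $\Delta=\det\rho$. Then $\beta_K=\rho^*\beta\rho$, and $\det\beta_K$ is a nonzero constant times $\Delta^2$. We check that the Pieri maps preserve the spaces $I^\beta_\lambda$.

Suppose the number of rows stays at most $m-2$, or stays equal to $m-1$. Then the Pieri map is induced by a bundle map $E\otimes S^\alpha Q\to S^{\alpha+\square}Q$, and the claim is clear. If the number of rows goes from $m-1$ to $m$, then $\lambda'_2\le m-3$ and $I^\beta_\lambda=0$.

It remains to go from $m-2$ rows to $m-1$. The source $I_\lambda^\beta$ is then independent of $\beta$. Choose non-proportional nondegenerate symmetric forms $\beta_1,\beta_2$ on $\bar E$. They give ideals, so it suffices to prove the inclusion of sheaves
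$$\mathrm{im}\,(\beta_1)_K\cap\mathrm{im}\,(\beta_2)_K\subset\mathrm{im}\,\beta_K.$$
As $\rho^*$ is injective, this says that $\beta_1(\mathrm{im}\,\rho)\cap\beta_2(\mathrm{im}\,\rho)\subset\beta(\mathrm{im}\,\rho)$.

At a general point of the integral divisor $\Delta=0$, the image of $\rho$ is a general line of $\bar E$. The forms $\beta_1,\beta_2$ send it to distinct lines. So a local section of the intersection is divisible by $\Delta$. By the adjugate formula, it lies in $\beta(\mathrm{im}\,\rho)$.

**Conclusion.** We have obtained a family of points $Z_\beta\in H$, parametrized by $GL_2$, which meets $H^{\rm main}$.

Take $\beta$ skew. Then $\beta_K$ is divisible by $\Delta$. So any $\beta'\in\Phi_{Z_\beta}$ satisfies $\beta'(K_1,K)=0$ for all flags $K_1\subset K$ with $\Delta(K)=0$. Every line lies in such a $K$, so the symmetric form $\beta'$ is zero. By (5), $Z_\beta\notin H^{\rm main}$.

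The irreducible family thus lies in a second component of $H$, which meets $H^{\rm main}$. So $H$ is reducible and singular. This completes the proof of **Theorem B**. ∎

## 6. The special orthogonal group: proof of Theorem C

If $m<n$, then $O_n$ and $SO_n$ have the same quotient morphism. The forgetful map between their invariant Hilbert schemes is a proper monomorphism, hence a closed immersion. It identifies the main components.

Now let $m\ge n\ge9$, and suppose that $H^{\rm main}$ is smooth.

**A smooth toric subvariety.** Fix an orthonormal basis $v_1,\dots,v_n$ of $V$. The orbit $Z_1$ of $(v_1,\dots,v_n,0,\dots,0)$ is a general fibre of $\nu$. Let $T\subset GL(E)$ be the diagonal torus, and $D\subset T$ the stabilizer of $Z_1$.

The group $D$ contains the even sign changes of $e_1,\dots,e_n$ and all rescalings of the other $e_i$. So a $D$-fixed form is diagonal and supported on the first $n$ coordinates. Hence the fixed locus $(H^{\rm main})^D$ has dimension $n$ at $Z_1$, and $\Theta=\overline{T\cdot Z_1}$ is one of its components. This fixed locus is smooth, since $D$ is diagonalizable. So $\Theta$ is a smooth toric variety.

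**Its fan.** For $b\in\mathbb Z_{\ge0}^n$, put $x(t)=(t^{b_1}v_1,\dots,t^{b_n}v_n,0,\dots,0)$. For a $G$-module $M$, the values at $x(t)$ of all equivariant polynomial maps $W\to M$ span a $\mathbb C[[t]]$-lattice in $M((t))$. Let $d_M(b)$ be the valuation of its determinant.

Choose a finite-dimensional $T$-stable space of generators for these maps. It gives a morphism from $H$ to a Grassmannian, and finitely many such morphisms give a closed immersion as in (2); see [T1]. The number $d_M(b)$ is the minimum of $\langle\chi,b\rangle$ over the weights $\chi$ of the Plücker coordinates that are nonzero at $Z_1$. Therefore the fan of $\Theta$ is the subdivision of $\mathbb R^n_{\ge0}$ into the common domains of linearity of the concave functions $d_M$.

These functions are additive in $M$. A sum of concave functions is linear on a convex set only if each summand is. So it suffices to let $M$ run through the restrictions of the irreducible $O_n$-modules $M_\lambda$.

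Let $O_i$ act on $\langle v_1,\dots,v_i\rangle$. Branching decomposes $M_\lambda$ into lines, indexed by chains $\emptyset=\lambda^{(0)}\subset\dots\subset\lambda^{(n)}=\lambda$. Give such a line the weight $w$, where $w_i=|\lambda^{(i)}|-|\lambda^{(i-1)}|$.

*Claim.* For $b_1\ge\dots\ge b_n\ge0$, the lattice spanned by the $O_n$-equivariant maps is the direct sum of these lines, each multiplied by $t^{\langle w,b\rangle}\mathbb C[[t]]$.

To prove this we may take $m=n$. By (1), the maps are generated in degree $|\lambda|$. So subtracting $b_n$ from every $b_i$ divides the lattice by $t^{|\lambda|b_n}$. When $b_n=0$, the curve lies in the closed subvariety $O_n\times^{O_{n-1}}W^\flat$ from Lemma 1. Every $O_{n-1}$-equivariant map $W^\flat\to M_\lambda$ extends to an $O_n$-equivariant map on $W$. So the lattice is the direct sum of the lattices of the $O_{n-1}$-summands. The claim follows by induction.

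An $SO_n$-equivariant map to $M_\lambda$ is a sum of $O_n$-equivariant maps to $M_\lambda$ and to $M_\lambda\otimes\det$. Tensoring with $\det$ preserves the lines. It replaces the length $\alpha_i$ of the first column of $\lambda^{(i)}$ by $i-\alpha_i$. Thus it replaces $w$ by $w+\varepsilon$, where
$$\varepsilon_i=1-2(\alpha_i-\alpha_{i-1})\in\{\pm1\}.$$
For decreasing $b$, we obtain
$$d_{M_\lambda}(b)=\sum_{\rm lines}\Big(\langle w,b\rangle+\min\big(0,\langle\varepsilon,b\rangle\big)\Big).$$
Every sign vector $\varepsilon$ occurs, already for partitions with at most one column. So, in the open region $b_1>\dots>b_n>0$, the fan of $\Theta$ is cut out by the hyperplanes
$$\pm b_1\pm\dots\pm b_n=0.$$

**A non-simplicial cone.** Split the $n$ indices into three blocks of size at least three. For $j=1,2,3$, let $u_j$ be $(1,-1,\dots,-1)$ on the $j$-th block and zero elsewhere. Let $b$ be a general positive vector orthogonal to $u_1,u_2,u_3$. Its entries are distinct, so after renumbering it lies in the open region above.

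The only sign vectors orthogonal to $b$ are $\pm u_1\pm u_2\pm u_3$. Put $y_j=\langle u_j,\cdot\rangle$. Near $b$, one cone of the fan is given by $|y_2|+|y_3|\le y_1$. It has four facets with linearly dependent normals, so it is not simplicial. This contradicts the smoothness of $\Theta$. ∎
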